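\documentclass[prb,aps,twocolumn,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Optimal nonequilibrium-induced coherence and entanglement of spin qubits between identical spin baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A difference of chemical potential between two baths can entangle a pair of XY-coupled qubits. With local memoryless baths the stationary concurrence is at most $(\sqrt5-1)/4\simeq0.309$. Here we find the exact limit beyond the weak-coupling and Markov approximations. We add a flip-flop term to the spin-array model of Zhang, Fu and Wang, and solve the dynamics for two identical, uniformly polarized XY chains with arbitrary couplings. A sum rule for the scattering phase confines the stationary coherence to the convex hull of an explicit curve, and explicit chains realize that curve. This gives the optimum over all such baths, coupling strengths and detunings, for every pair of polarizations. The largest concurrence is $0.5631$, the polarization required for entanglement falls from $0.707$ to $0.552$, and the stationary state can violate the CHSH inequality, with largest value $2.068$. We also obtain a sharp bound on the spin current that holds for unequal chains. A uniform chain with one weak bond reaches $96\%$ of the optimal concurrence and offers a simple experimental test.
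\end{abstract}

\maketitle

\section{Introduction}

The nuclear spins of the host material are a major source of noise for spin qubits in quantum dots, but they can also be polarized \cite{Urbaszek}. Two environments with different polarizations drive a spin current through the qubits between them. One would like to know how much coherence and entanglement this drive can supply.

Zhang, Fu and Wang \cite{ZFW} studied two XY-coupled qubits attached to identical spin chains at different chemical potentials, aiming at a treatment free of the weak-coupling and Markov approximations. They found that the bias speeds up the oscillation of entanglement that is present initially. Other work has concentrated on entanglement in the steady state \cite{Znidaric,Brask15,WWW}. For an XY pair with local memoryless baths, the concurrence is at most $(\sqrt5-1)/4$ \cite{Heineken,Prech}, opposite polarizations must exceed $1/\sqrt2$ to give any entanglement \cite{Heineken}, and there is no Bell violation \cite{Brask22}. Stronger correlations have been obtained in other models, using Coulomb repulsion \cite{Prech}, Coulomb repulsion and a third qubit \cite{Khandelwal}, or a strong symmetry or collective noise \cite{Longstaff}. Bath memory also helps. The closest work is that of Heineken {\it et al.} \cite{Heineken}, who placed one damped memory qubit on each side and optimized numerically. Particular structured leads were examined in Refs.~\cite{Cheng,Molina}. To our knowledge, it has remained open how far memory can raise these limits and which bath is best.

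We settle both questions for identical XY chains of uniform polarization. We solve a model that contains the Hamiltonian of Ref.~\cite{ZFW} and also allows spin to flow. The bias then creates entanglement, even from fully mixed qubits, and maintains it indefinitely. We determine the largest stationary coherence, current, concurrence and Bell violation, and construct the baths that attain them. All decimals below are values of displayed elementary formulas, and no simulation is used.

\section{Model}

We set $\hbar=k_B=1$. Qubit $i=1,2$ has Pauli operators $\boldsymbol\sigma_i$, and its bath is a chain of $N$ spins with Pauli operators $\mathbf S_{n,i}$. With $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$ and $M_i=\sum_nS^z_{n,i}$, the Hamiltonian is
\begin{equation}
\begin{split}
H={}&-J(\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y)+\sum_{i=1}^2\Big[\frac{b_i}{2}\sigma_i^z+f\sigma_i^zM_i\\
&-\lambda_1(\sigma_i^+S^-_{1,i}+\text{h.c.})+H_i\Big],\\
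H_i={}&\sum_{n=1}^N\frac{\varepsilon_n}{2}S^z_{n,i}-\sum_{n=2}^N\lambda_n(S^+_{n-1,i}S^-_{n,i}+\text{h.c.}).
\end{split}
\label{H}
\end{equation}
Here $J>0$. The couplings $\lambda_n\ge0$ and fields $\varepsilon_n$ are arbitrary bounded sequences, the same on both sides. For $\lambda_1=b_i=0$ and uniform chains this is the model of Ref.~\cite{ZFW}, apart from a boundary condition. The new term $\lambda_1$ exchanges spin between each qubit and the end of its chain. Any spectral density of bounded support can be represented by such a chain \cite{Chin}, so the results also apply to a spinless noninteracting double dot between identical leads.

The initial state is $\rho_s(0)\otimes\rho_1\otimes\rho_2$. The qubit state may be any state that commutes with $\sigma_1^z+\sigma_2^z$, such as the singlet or the fully mixed state. The baths are uniformly polarized,
\begin{equation}
\rho_i=\bigotimes_n\frac{1+p_iS^z_{n,i}}{2},\qquad p_{1,2}=\bar p\pm\delta,\quad\delta\ge0 .
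\label{bath}
\end{equation}
This is the grand-canonical state when the Fermi function is constant over the band. That happens if the temperature $T$ is far above the bandwidth, as is usual for nuclear spins, and then $p_i=\tanh[(\mu_i-\varepsilon)/2T]$ with $\varepsilon$ the band center. It also happens at any $T$ if $\mu_i$ lies far outside the band. The parameter $\delta$ measures the bias. At $\delta=0$ the stationary state below is a product, so all of its entanglement is due to the bias.

\section{Exact evolution of the two-qubit density matrix}

Consider first $\lambda_1=0$. Each $M_i$ commutes with $H$, and for given $M_1$ and $M_2$ the qubits evolve in static fields. The reduced dynamics is therefore a mixture of unitary evolutions. For example, let $b_1=b_2$ and let $P(d)$ be the distribution of $M_1-M_2$. The singlet survives with probability
\begin{equation}
1-\sum_dP(d)\frac{f^2d^2}{4J^2+f^2d^2}\sin^2\!\big(t\sqrt{4J^2+f^2d^2}\big).
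\label{ising}
\end{equation}
This is the familiar quasistatic average \cite{Coish}, which is exact here. It differs from the closed form of Ref.~\cite{ZFW}, where the evolution operator is written without time ordering, and in general it lacks the exact period $\pi/2J$ of that form. A mixture of unitaries leaves the fully mixed state unchanged at any bias, and no spin passes between the baths. The flip-flop term is thus needed if the bias is to create entanglement.

For $\lambda_1>0$ we take the usual hyperfine scaling $f=A/N$, with $A$ arbitrary. Let $H'$ be obtained from $H$ by replacing $f\sigma_i^zM_i$ with $Ap_i\sigma_i^z$. Under $H'$ we have $\|\dot M_i\|\le2\lambda_1$, and the initial standard deviation of $M_i$ is at most $\sqrt N$. Hence $\langle(M_i-Np_i)^2\rangle^{1/2}\le\sqrt N+2\lambda_1t$. Duhamel's formula, applied to a purification of the initial state, gives
\begin{equation}
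\|\rho(t)-\rho'(t)\|_1\le4|A|\,t\,(\sqrt N+\lambda_1t)/N .
\end{equation}
The replacement is exact for $A=0$, and for every $A$ in the limit $N\to\infty$. We take this limit before $t\to\infty$.

The spins form a single line, so the Jordan-Wigner transformation \cite{LSM} makes $H'$ quadratic. Label the sites by $(i,n)$, with $n=0$ for the qubit. The one-particle Hamiltonian is
\begin{equation}
\begin{split}
h&=h_s\otimes|0\rangle\langle0|+1\otimes h_0,\\
h_s&=\begin{pmatrix}b_1+2Ap_1&-2J\\-2J&b_2+2Ap_2\end{pmatrix}=\bar e+\frac\Omega2\,\hat{\mathbf n}\cdot\boldsymbol\tau .
\end{split}
\end{equation}
The tridiagonal matrix $h_0$ has diagonal $(0,\varepsilon_1,\varepsilon_2,\dots)$ and off-diagonal $(-\lambda_1,-\lambda_2,\dots)$. The Pauli matrices $\boldsymbol\tau$ act on the index $i$, and $\hat{\mathbf n}$ is a unit vector with $\hat n_x=-4J/\Omega$ and $\hat n_y=0$. For $b_1=b_2$ we recover the frequency of Ref.~\cite{ZFW}, $\Omega=4J\sqrt{1+f^2V^2/4J^2}$ with $V=N(p_1-p_2)$.

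In the eigenbasis of $h_s$, whose eigenvalues are $e_\pm=\bar e\pm\Omega/2$, the matrix $h$ splits into two blocks $h_\pm=h_0+e_\pm|0\rangle\langle0|$. Define
\begin{equation}
u_\pm(t)=\langle0|e^{-ih_\pm t}|0\rangle,\quad
\chi(t)=\langle0|e^{-ih_+t}e^{ih_-t}|0\rangle .
\end{equation}
Since $h_+-h_-=\Omega|0\rangle\langle0|$, differentiation gives
\begin{equation}
\chi(t)=1-i\Omega\int_0^tu_+(t')u_-^*(t')\,dt' .
\label{chit}
\end{equation}

Let $G_{ij}=\langle c_j^\dagger c_i\rangle$ be the $2\times2$ correlation matrix of the qubits. Put $\nu=(1+\bar p+\delta\tau_z)/2$ and $\Delta=G(0)-\nu$. The correlation matrix of the whole line starts as $\nu\otimes1+\Delta\otimes|0\rangle\langle0|$ and evolves by conjugation with $e^{-iht}$. Therefore
\begin{equation}
\begin{split}
G_{\pm\pm}(t)&=\nu_{\pm\pm}+|u_\pm|^2\Delta_{\pm\pm},\\
G_{+-}(t)&=\nu_{+-}\,\chi(t)+u_+u_-^*\Delta_{+-}.
\end{split}
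\label{G}
\end{equation}

To obtain $\rho_{11,11}=\langle c_+^\dagger c_-^\dagger c_-c_+\rangle$, note that $c_\pm(t)$ equals $u_\pm c_\pm$ plus a linear combination of bath operators. The baths are Gaussian, so only the term with four qubit operators can deviate from Wick's theorem. This yields
\begin{equation}
\begin{split}
\rho_{11,11}&=\det G+|u_+u_-|^2\big[\rho_{11,11}(0)-\det G(0)\big],\\
\rho_{10,10}&=G_{11}-\rho_{11,11},\qquad\rho_{01,01}=G_{22}-\rho_{11,11},\\
\rho_{10,01}&=G_{12}.
\end{split}
\label{rho}
\end{equation}
Normalization fixes $\rho_{00,00}$, and the other coherences vanish by spin conservation. Equations (\ref{G}) and (\ref{rho}) give the state at all times and all coupling strengths.

The idealization (\ref{bath}) is stable. If the Fermi functions deviate from $(1+p_i)/2$ by at most $\epsilon$ on the band, the initial correlation matrix changes by at most $\epsilon$ in norm. By unitarity, at fixed $h_s$, so does $G(t)$ at all times. For a band of half-width $W$ one has $\epsilon\le W/4T$.

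\section{Relaxation in spin baths with memory}

We call the system {\it relaxing} if $\rho_s(t)$ has a limit that is independent of $\rho_s(0)$. This holds whenever $h_\pm$ have purely absolutely continuous spectra. In that case $u_\pm\to0$ by the Riemann-Lebesgue lemma. Moreover $\chi(t)$ converges, because $e^{-ih_+t}e^{ih_-t}$ converges strongly on the absolutely continuous subspace of $h_-$ when $h_+-h_-$ is of trace class (the Kato-Rosenblum theorem \cite{RS}). Bound states can instead produce undamped recurrences in Eq.~(\ref{G}).

In any relaxing system with $\delta>0$ we may compute the limit from the product state with $\Delta=0$. Since $\nu_{+-}\ne0$, the limit $\chi=\lim_{t\to\infty}\chi(t)$ exists. The stationary state is Gaussian, and it depends on the chains only through $\chi$. A memoryless bath with decay rate $\Gamma$ has $u_\pm=e^{-ie_\pm t-\Gamma t/2}$, so
\begin{equation}
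\chi_{\rm Markov}=\frac{\Gamma}{\Gamma+i\Omega}=e^{-i\varphi}\cos\varphi,\qquad\tan\varphi=\frac\Omega\Gamma .
\label{markov}
\end{equation}
These values trace a semicircle. We now find what replaces it for a general bath.

Consider the time average
\begin{equation}
\chi_\eta=2\eta\int_0^\infty e^{-2\eta t}\chi(t)\,dt,\qquad\eta>0,
\end{equation}
which tends to $\chi$ as $\eta\to0$. For $z=E+i\eta$ and real $e$,
\begin{equation}
g_e(z)\equiv\langle0|\big(z-h_0-e|0\rangle\langle0|\big)^{-1}|0\rangle=\frac1{w(z)-e}.
\end{equation}
Here $w$ is $z$ minus the bath self-energy, and ${\rm Im}\,w>0$. Each $g_e$ is the Stieltjes transform of a probability measure. Write $g_\pm$ for $g_{e_\pm}$. Equation (\ref{chit}) and Plancherel's theorem give
\begin{equation}
\chi_\eta=1-\frac{i\Omega}{2\pi}\int g_+g_-^*\,dE .
\label{planch}
\end{equation}

Now introduce
\begin{equation}
D=\frac{w-e_-}{w-e_+}=|D|e^{-i\varphi},\qquad0<\varphi<\pi .
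\end{equation}
The phase $\varphi(z)$ is the angle under which the interval $[e_-,e_+]$ is seen from $w(z)$. From $D=1+\Omega g_+$ and $1/D=1-\Omega g_-$ we obtain
\begin{equation}
\Omega^2g_+g_-^*=\Omega(g_+-g_-^*)+1-e^{-2i\varphi}.
\end{equation}
Both measures are normalized, so $\int(g_+-g_-^*)\,dE=-2\pi i$. This term cancels the $1$ in Eq.~(\ref{planch}) and leaves
\begin{equation}
\chi_\eta=\int\frac{e^{-i\varphi}\sin\varphi}{\pi\Omega}\,dE
=\frac1\pi\int\frac{{\rm Im}\,w\;dE}{(w-e_+)(w^*-e_-)} .
\label{phase}
\end{equation}

The phase obeys a sum rule. We have $\varphi=-\int_{e_-}^{e_+}{\rm Im}\,g_e\,de$, and $-\int{\rm Im}\,g_e\,dE=\pi$ for each $e$. Hence
\begin{equation}
\int\varphi\,dE=\pi\Omega .
\label{sum}
\end{equation}
On the real axis $\varphi/\pi$ is Krein's spectral shift function, and Eq.~(\ref{sum}) is its standard normalization \cite{Simon}. It means that $\varphi\,dE/\pi\Omega$ is a probability measure, and Eq.~(\ref{phase}) is an average of the function
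\begin{equation}
\gamma(\varphi)=e^{-i\varphi}\,\frac{\sin\varphi}{\varphi},\qquad0\le\varphi\le\pi ,
\end{equation}
with respect to that measure. Let $K$ be the closed convex hull of this curve, which is an arc of a cochleoid. We have proved that {\it $\chi_\eta$ lies in $K$ for every bath and every $\eta$, and $\chi$ lies in $K$ for every relaxing system}. The statement about $\chi_\eta$ includes finite baths and baths with bound states.

No smaller closed convex set has this property. For $0<\alpha<1$ choose $\varepsilon_n=\bar e=0$ and
\begin{equation}
\lambda_n=W\sqrt{\frac{n^2-\alpha^2}{4n^2-1}},\qquad W=\frac{\Omega}{2\alpha}.
\label{chain}
\end{equation}
Then $h_\pm/W$ has diagonal $(\pm\alpha,0,0,\dots)$. Up to irrelevant signs of the off-diagonal entries, it is the recurrence matrix of the orthonormal Jacobi polynomials with parameters $(\mp\alpha,\pm\alpha)$ \cite{KLS}. The spectral measures are therefore purely absolutely continuous, with densities
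\begin{equation}
\frac{\sin\pi\alpha}{\pi\Omega}\left(\frac{W+E}{W-E}\right)^{\pm\alpha},\qquad|E|<W,
\end{equation}
and the system is relaxing. Taking the Stieltjes transform gives
\begin{equation}
D(z)=1+\Omega g_+(z)=\left(\frac{z+W}{z-W}\right)^{\alpha}.
\end{equation}
As $\eta\to0$, the phase converges in $L^1$ to $\pi\alpha$ inside the band and to zero outside it. Equation (\ref{phase}) then gives
\begin{equation}
\chi=\gamma(\pi\alpha).
\label{attain}
\end{equation}
The transient is also explicit: $u_\pm(t)=e^{\pm iWt}\,{}_1F_1(1+\alpha;2;\mp2iWt)$, which decays as $t^{\alpha-1}$.

The two curves have a simple meaning. Equation (\ref{markov}) is the average of $e^{-i\Omega t}$ over an exponential distribution of times, while $\gamma(\varphi)$ is its uniform average over $0\le t\le2\varphi/\Omega$. As far as $G$ is concerned, a memoryless bath resets the qubits at random times, and an extremal bath resets them periodically. This resembles the optimality of periodic restart in first-passage problems \cite{Pal}.

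\section{Maximal coherence and current from broken detailed balance}

Write $\chi=X-iY$. The stationary limit of Eq.~(\ref{G}) is $G=(1+\bar p+\delta\,\mathbf r\cdot\boldsymbol\tau)/2$, with
\begin{equation}
\mathbf r=\hat n_z\hat{\mathbf n}+X(\mathbf e_z-\hat n_z\hat{\mathbf n})+Y\,\hat{\mathbf n}\times\mathbf e_z .
\label{r}
\end{equation}
Put $r=|\mathbf r|$, $r_\perp=(r_x^2+r_y^2)^{1/2}$ and $Z=r_z-ir_\perp$. Then
\begin{equation}
1-{\rm Re}\,Z=\hat n_x^2(1-X),\quad|1-Z|^2=\hat n_x^2|1-\chi|^2 .
\label{Z}
\end{equation}
At zero detuning $\hat n_x^2=1$ and $Z=\chi$. We next show that detuning, including the Overhauser shift, cannot improve the optimum.

Let $\Phi(\mathbf r)$ be continuous and convex on the unit ball, and invariant under rotations about the $z$ axis. It is then also a convex function of $Z$. Since $\mathbf r$ is affine in $\chi\in K$, it suffices to bound $\Phi$ for $\chi=\gamma(\varphi)$. The case $\varphi=0$ gives $Z=1$, so let $\varphi>0$. Define
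\begin{equation}
\ell(Z)=\frac{|1-Z|^2}{1-{\rm Re}\,Z},\qquad\cos\vartheta(Z)=\frac{1-{\rm Re}\,Z}{|1-Z|},
\end{equation}
so that $|1-Z|=\ell\cos\vartheta$. By Eq.~(\ref{Z}), detuning leaves $\ell$ unchanged and multiplies $\cos\vartheta$ by $|\hat n_x|$. On the curve,
\begin{equation}
\ell(\gamma(\varphi))=2-\frac{2}{a_++a_-},\qquad a_\pm=\frac{\varphi(1\pm\cos\varphi)}{\varphi\pm\sin\varphi}.
\end{equation}
The quantity $a_+$ is the mean of $1-y\tan(y/2)$ over $0<y<\varphi$ with weight $1+\cos y$. Likewise $a_-$ is the mean of $1+y\cot(y/2)$ with weight $1-\cos y$. Both averaged functions decrease on $(0,\pi)$. Hence $a_\pm$ and $\ell(\gamma(\varphi))$ decrease with $\varphi$.

As $\varphi'\to0$ we have $\cos\vartheta(\gamma(\varphi'))\to0$. By continuity there is a $\varphi'\in(0,\varphi]$ for which $\gamma(\varphi')$ has the same $\cos\vartheta$ as $Z$. Both points lie in the closed lower half-plane, so they lie on the same ray from $1$. Since $\ell(Z)=\ell(\gamma(\varphi))\le\ell(\gamma(\varphi'))$, the point $Z$ is on the segment from $1=\gamma(0)$ to $\gamma(\varphi')$. Convexity now gives, for every relaxing system,
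\begin{equation}
\Phi\le\max_{0\le\varphi\le\pi}\Phi(\gamma(\varphi)).
\label{master}
\end{equation}
{\it If the maximum is at $0<\varphi<\pi$, it is attained at zero detuning by the chain (\ref{chain}) with $\alpha=\varphi/\pi$.} For memoryless baths $\ell=1$, so $Z$ stays on the semicircle (\ref{markov}) at any detuning.

Taking $\Phi=r_\perp$ gives the sharp bound on the coherence,
\begin{equation}
2|\rho_{10,01}|\le y_*\delta,\qquad y_*=\max_\varphi\frac{\sin^2\varphi}{\varphi}\simeq0.7246 ,
\end{equation}
where the maximum is at $\tan\varphi=2\varphi$. The memoryless constant is $1/2$.

The spin current is $I=-4J\,{\rm Im}\,\rho_{10,01}$, and its bound extends to {\it unequal} chains. Let $|q_i\rangle$ be the one-particle state on qubit $i$, and let $\Pi$ project on the left half of the line. Let $R=(z-h)^{-1}$, let $R_0$ be the resolvent at $J=0$, and put $m_i=\langle q_i|R_0|q_i\rangle$. For $\Delta=0$ we have $G_{12}(t)=\delta\langle q_1|e^{-iht}\Pi e^{iht}|q_2\rangle$. By Plancherel's theorem its time average is $(\delta\eta/\pi)\int\langle q_1|R\Pi R^\dagger|q_2\rangle\,dE$. Dyson's equation gives
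\begin{equation}
\langle q_1|R\Pi=\frac{\langle q_1|R_0}{1-4J^2m_1m_2},\quad
\langle q_2|R\Pi=-2Jm_2\langle q_1|R\Pi .
\end{equation}
Using $\eta\langle q_1|R_0R_0^\dagger|q_1\rangle=-{\rm Im}\,m_1$, we find the averaged current in Landauer form,
\begin{equation}
I_\eta=\frac{\delta}{2\pi}\int\frac{16J^2\,{\rm Im}\,m_1\,{\rm Im}\,m_2}{|1-4J^2m_1m_2|^2}\,dE .
\label{land}
\end{equation}

Write $m_i=|m_i|e^{-i\theta_i}$ with $0<\theta_i<\pi$, and set $w=|m_1m_2|^{-1/2}e^{i(\theta_1+\theta_2)/2}$. This function is analytic, has positive imaginary part, and behaves as $z$ at infinity. By the Herglotz representation each $1/(w-e)$ is again the Stieltjes transform of a probability measure. Thus Eq.~(\ref{sum}) holds with $e_\pm=\pm2J$. Because $\sin\theta_1\sin\theta_2\le\sin^2[(\theta_1+\theta_2)/2]$, the integrand in Eq.~(\ref{land}) is at most
\begin{equation}
\frac{16J^2({\rm Im}\,w)^2}{|w^2-4J^2|^2}=\sin^2\varphi\le y_*\varphi .
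\end{equation}
Integrating and letting $\eta\to0$, we obtain
\begin{equation}
I\le2Jy_*\delta .
\label{current}
\end{equation}
Further qubits on either side can be counted as part of the baths. So {\it Eq.~(\ref{current}) holds for every bond of any relaxing XY array between two uniformly polarized chains, and its constant is optimal}.

\section{Maximal entanglement from broken detailed balance}

For states of the form (\ref{rho}) the concurrence \cite{Wootters} is ${\cal C}=2\max\{0,|\rho_{10,01}|-\sqrt{\rho_{00,00}\rho_{11,11}}\}$. In the stationary state $\rho_{11,11}=\det G$ and $\rho_{00,00}=\det(1-G)$. Therefore
\begin{equation}
{\cal C}=\max\Big\{0,\ \delta r_\perp-\frac12\prod_\pm\sqrt{(1\pm\bar p)^2-\delta^2r^2}\Big\}.
\label{C}
\end{equation}
Since $\delta\le1-|\bar p|$, both expressions under the roots are nonnegative concave functions of $\mathbf r$ on the unit ball. Their geometric mean is concave, so ${\cal C}$ is convex and Eq.~(\ref{master}) applies. The concurrence vanishes at $\varphi=0$ and $\varphi=\pi$, so a positive maximum is always attained.

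This gives the main result. {\it Among all relaxing systems (\ref{H}) with bath polarizations $\bar p\pm\delta$, the largest stationary concurrence is}
\begin{equation}
\begin{split}
{\cal C}_{\max}=\max_{0\le\varphi\le\pi}\max\bigg\{0,\ &\delta\,\frac{\sin^2\varphi}{\varphi}\\
-\frac12\prod_\pm&\sqrt{(1\pm\bar p)^2-\delta^2\frac{\sin^2\varphi}{\varphi^2}}\bigg\}.
\end{split}
\label{main}
\end{equation}
For mirror-symmetric arrays of any even length, the same bound holds for the central pair.

For opposite polarizations $p_1=-p_2=p$, the second entry in the braces becomes
\begin{equation}
\frac{p(p+2\varphi)\sin^2\varphi}{2\varphi^2}-\frac12 .
\label{Cp}
\end{equation}
Its maximum satisfies $1/\varphi-\cot\varphi=1/(p+2\varphi)$. The root is unique, because the left side increases and the right side decreases. At full bias, $p=1$,
\begin{equation}
\varphi\simeq0.9614,\qquad{\cal C}_{\max}\simeq0.5631 .
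\end{equation}
Equation (\ref{Cp}) also shows that stationary entanglement is possible if and only if
\begin{equation}
p>\min_\varphi\,\varphi\Big(\sqrt{1+\sin^{-2}\varphi}-1\Big)\simeq0.552 .
\end{equation}

Inserting the semicircle (\ref{markov}) into Eq.~(\ref{C}) returns the known values $(\sqrt5-1)/4$ and $1/\sqrt2$. We can also compare with the memory-qubit bath of Ref.~\cite{Heineken}, taking equal parameters on both sides. It is a Lorentzian bath, $w=z-v^2/(z+i\kappa)$, with coupling $v$ and damping $\kappa$. At zero detuning the second integral in Eq.~(\ref{phase}) gives, by residues,
\begin{equation}
\chi=\frac{1}{(1+2iJ/\kappa)(1+2iJ\kappa/v^2)} .
\end{equation}
Hence $|\chi|\le\cos^2(\frac12\arg\chi)$, and Eq.~(\ref{C}) at full bias reaches only $0.469$.

The optimal baths also permit Bell violation. The largest CHSH value of a two-qubit state is ${\cal B}=2\sqrt{t_1^2+t_2^2}$, where $t_1$ and $t_2$ are the two largest singular values of $\langle\sigma_1^a\sigma_2^b\rangle$ \cite{Horodecki}. At full bias the singular values are $r_\perp$, $r_\perp$ and $r^2$, so
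\begin{equation}
{\cal B}^2/4=r_\perp^2+\max\{r_\perp^2,r^4\}.
\end{equation}
On the semicircle $r_\perp^2+r^4=\cos^2\varphi$ and $2r_\perp^2\le1/2$. There is thus no violation with memoryless baths, in agreement with Ref.~\cite{Brask22}. In general ${\cal B}^2$ is convex in $\mathbf r$, and Eq.~(\ref{master}) gives
\begin{equation}
\frac{{\cal B}_{\max}^2}{4}=\max\Big\{2y_*^2,\ \max_\varphi\,(1+\varphi^2)\frac{\sin^4\varphi}{\varphi^4}\Big\}.
\end{equation}
The first entry is $1.050$. The second is $1.069$, attained at $\varphi\simeq0.674$. Therefore ${\cal B}_{\max}\simeq2.068$. This violation needs no heralding, feedback or longitudinal qubit-qubit coupling, and it is reached from every initial state that we allow.

\section{Proposed implementation with a spin-chain simulator}

The optimum requires only a nearest-neighbor XY chain with adjustable bonds, such as a line of superconducting qubits. One may set $f=0$ and tune all spins into resonance. For the largest concurrence $\alpha\simeq0.306$, and Eq.~(\ref{chain}) gives
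\begin{equation}
(2J,\lambda_1,\lambda_2,\lambda_3)\simeq\frac W2\,(0.612,\ 1.099,\ 1.021,\ 1.009),
\end{equation}
with $\lambda_n\to W/2$. Full bias means preparing one bath with all spins up and the other with all spins down. One then lets the chain evolve and performs tomography on the two central spins.

A finite chain suffices over a long time window. The Taylor series of $u_\pm$ agree with those of the infinite chain through order $2N+1$. The error is therefore at most $2\sum_{k\ge2N+2}(Wt)^k/k!$, which is exponentially small in $N$ for $Wt\le N/2$.

Most of the gain survives with the uniform baths of Ref.~\cite{ZFW}. Take $\lambda_n=\lambda$ for all $n\ge1$, zero fields, and $j=2J/\lambda<1$. This is the chain with one weak bond, whose stationary correlations are known \cite{Gruber}. On the band $E=2\lambda\cos k$ and $w=\lambda e^{ik}$, and there are no bound states. Equation (\ref{phase}) becomes
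\begin{equation}
\chi=\frac2\pi\int_0^\pi\frac{\sin^2k\,dk}{1-j^2+2ij\sin k},
\end{equation}
which gives
\begin{equation}
X=\frac{1-j^2}{1+j^2},\quad
Y=\frac{2}{\pi j}\left[1-\frac{(1-j^2)^2}{j(1+j^2)}\,{\rm artanh}\,j\right].
\end{equation}
At full bias, $j=3/5$ yields ${\cal C}\simeq0.542$, which is $96\%$ of the optimum. The choice $j=1/3$ yields ${\cal B}\simeq2.036$.

\section{Discussion and conclusion}

We have solved the dynamics of two qubits between identical biased spin chains and found the largest stationary entanglement that the bias can produce. The limit comes from the sum rule (\ref{sum}). It fixes the total scattering phase, and the best bath spreads this phase evenly over its band. Compared with memoryless baths, the concurrence rises from $0.309$ to $0.563$, the polarization threshold falls from $0.707$ to $0.552$, and Bell violation becomes possible. No choice of identical chains, coupling strength or detuning does better.

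These limits concern uniformly polarized baths, flip-flop coupling to the end of each chain, and qubits without a $\sigma_1^z\sigma_2^z$ interaction. For real nuclear baths this coupling is an idealization. The limits do not constrain the interacting machines of Refs.~\cite{Prech,Khandelwal}, which reach higher concurrence, or cold baths that relax the qubits to an entangled ground state.

For unequal chains we have determined the optimal current but not the optimal concurrence. If all fields vanish and $\Delta=0$, the sublattice symmetry of $h$ makes $\rho_{10,01}$ purely imaginary, so Eq.~(\ref{current}) implies ${\cal C}\le y_*\delta$. The best concurrence of such field-free arrays at full bias therefore lies between $0.563$ and $0.725$, and its exact value remains open.

\end{document}
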